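\documentclass{amsart}
\usepackage{a4wide,hyperref}
\usepackage{mathrsfs,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ud}{\underline{\mathrm d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\id}{{\rm id}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Sob}{{\rm S}}
\newcommand{\M}{\mathscr M}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

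\title{A short route to the differential of metric valued Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Gigli, Pasqualetto and Soultanis that a metric valued Sobolev map has a differential, compatible with the differentials of real valued functions and of maps of bounded deformation, and with Kirchheim's metric differential. The underlying chain rule is obtained from a pointwise upper limit. Compatibility with the metric differential follows by applying that same chain rule to a stretched Euclidean distance.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsubsection*{Background and setting}
Let $(\X,\sfd_\X)$ be a complete separable metric space with a non-zero Radon measure $\mm$ that is finite on bounded sets, and let $(\Y,\sfd_\Y)$ be a complete metric space. In the approach of Ambrosio \cite{Amb90} and Reshetnyak \cite{Res97}, an essentially separably valued Borel map $u:\X\to\Y$ belongs to $\Sob^2(\X,\Y)$ when $\varphi\circ u$ is in the Sobolev class $\Sob^2(\X)$ for all Lipschitz $\varphi:\Y\to\R$ and
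\begin{equation}\label{eq:Du}
|Du|:=\esssup_{\Lip(\varphi)\le1}|D(\varphi\circ u)|\in L^2(\mm).
\end{equation}
Gigli, Pasqualetto and Soultanis \cite{GPS} showed that $|Du|$ is the norm of a linear object. They give $\Y$ the finite measure
\[
\mu:=u_*(|Du|^2\mm)
\]
and, working with the modules of \cite{Gigli14}, define $\d u$ as the adjoint of $\d_\mu f\mapsto\d(f\circ u)$. Their main result consists of the following four statements.
\begin{itemize}
\item[(A)] The chain rule $|D(f\circ u)|\le|D_\mu f|\circ u\,|Du|$, suitably understood, holds for every $f$ that is Sobolev with respect to $\mu$. The operator $\d u$ is well defined and $|\d u|=|Du|$ (\cite[Propositions 3.3 and 3.5]{GPS}).
\item[(B)] For $\Y=\R$ it gives back the usual differential (\cite[Theorem 4.2]{GPS}).
\item[(C)] For $u$ of bounded deformation it induces the differential of \cite{Gigli14} (\cite[Theorem 4.5]{GPS}).
\item[(D)] For $\X=\R^d$ and $u$ Lipschitz, $|\d u(v)|$ is Kirchheim's metric differential \cite{Kir94} in the direction $v$ (\cite[Theorem 4.7]{GPS}).
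\end{itemize}
We prove all four in the same generality, as Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D}.

The difficulty is that $\d u(v)$ acts on all $\mu$-Sobolev functions, while the hypotheses concern only Lipschitz ones. Extension by norm density is not available (see Remark \ref{rem:nodensity}). This separates (D) from the linear representations of the metric differential by Ambrosio--Kirchheim \cite{AK00} and Evseev \cite{Evs25}, which involve only Lipschitz test functions. Among later works on $\d u$, Gigli--Tyulenev \cite{GT19} compare it with directional derivatives on ${\sf RCD}$ spaces, and Ikonen--Lu\v ci\'c--Pasqualetto \cite{ILP21} use the modulus of curve families to build a compatible pullback for continuous maps of bounded outer dilatation.

\subsubsection*{The simplified argument}
The proof in \cite{GPS} passes from Lipschitz to Sobolev functions twice, each time by weak compactness. We do it once, by a formula.

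For (A), one approximates $f$ by Lipschitz functions $f_n$, and the problem is that $f_n\circ u$ need not converge on $\{|Du|=0\}$. In \cite{GPS} convergence is forced through a reduction to bounded $f$, convex combinations and two diagonal arguments. We observe that convergence is unnecessary: the function $\limsup_nf_n$, set to $0$ where it is infinite, is a representative of $f$ that obeys the chain rule.

For (D), the argument of \cite{GPS} returns to the approximating sequence, localises it, and uses the reflexivity of $W^{1,2}(\R^d)$ to obtain weak convergence of the differentials. Our main observation is that \emph{this half of {\rm (D)} is a special case of {\rm (A)}}. Stretch the distance of $\R^d$ by a factor $1/\eps$ in the directions orthogonal to $v$. The measure $\mu$ is replaced by a comparable one, so the Sobolev calculus on $\Y$ does not change. On the source, as $\eps\downarrow0$, only the derivative along $v$ survives, and the chain rule becomes the desired directional estimate. The existence of the metric differential is obtained along the way.

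For (B) we test $\d u$ on the identity of $\R$. This replaces the description of the tangent module of a weighted line from \cite{GP16} and the theorem on duals of pullback modules. Statement (C) is read off from the formula used for (A).

\bigskip

Several ingredients are borrowed. The measure $\mu$, the definition of $\d u$, the estimate \eqref{eq:lipa} and the duality argument for $|\d u|=|Du|$ come from \cite{GPS}. The easy half of (D) is the classical argument with distance functions of \cite[Theorem 1.1.2]{AGS08}, on which \cite{GPS} also relies. We include the proofs of these steps. Choosing representatives by upper limits is a familiar device in the theory of Newtonian spaces, for which see \cite{HKST15}.

The only results of nonsmooth calculus needed for the four theorems are the basic facts in Section \ref{se:pre}, which also underlie \cite{GPS}. We do not revisit two complements found there: the equality case of (C) under reflexivity assumptions, and the extension of the definition to locally Sobolev maps.

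\section{Preliminaries}\label{se:pre}

Let $\Z$ be a complete metric space and $\nu$ a Radon measure on it, finite on bounded sets. We write $\LIP(\Z)$ for the Lipschitz functions, $\LIP_{bd}(\Z)$ for those that are Lipschitz on each bounded set, and
\[
\lip_a(f)(z):=\inf_{r>0}\Lip\big(f|_{B_r(z)}\big).
\]
A function $f\in L^0(\nu)$ is in $\Sob^2(\Z,\nu)$ if it is the $L^0(\nu)$-limit of a sequence $(f_n)\subset\LIP_{bd}(\Z)$ for which $\lip_a(f_n)$ has a weak limit in $L^2(\nu)$. The $\nu$-a.e.\ least of these weak limits is $|D_\nu f|$. On $\X$ we omit the measure from the notation. We recall three standard properties (\cite{AGS14}, \cite{AGS13}, \cite[Section 2.1]{Gigli14}).
\begin{itemize}
\item[(S1)] \emph{Approximation.} For $f\in\Sob^2(\Z,\nu)$ there is $(f_n)\subset\LIP_{bd}(\Z)$ with $f_n\to f$ and $\lip_a(f_n)\to|D_\nu f|$ $\nu$-a.e., and with $\sup_n\lip_a(f_n)\in L^2(\nu)$. (From the usual sequence with $\lip_a(f_n)\to|D_\nu f|$ in $L^2(\nu)$, take a subsequence with summable errors.)
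\item[(S2)] \emph{Locality.} For $f,g\in\Sob^2(\Z,\nu)$ one has $|D_\nu(f-g)|=0$ $\nu$-a.e.\ on $\{f=g\}$.
\item[(S3)] \emph{Stability.} For $0\le G\in L^2(\nu)$, the set $K_G:=\{f\in\Sob^2(\Z,\nu):|D_\nu f|\le G\}$ contains the constants. It is closed under finite maxima, post-composition with $1$-Lipschitz functions, and a.e.\ convergence to a finite limit.
\end{itemize}
If $\nu$ is finite, constant sequences show that every $f\in\LIP(\Z)$ is Sobolev, with $|D_\nu f|\le\Lip(f)$. Also, a sequence as in (S1) is admissible for any measure $\nu'\le C\nu$, so
\begin{equation}\label{eq:meas}
\nu'\le C\nu\quad\Longrightarrow\quad\Sob^2(\Z,\nu)\subset\Sob^2(\Z,\nu')\quad\text{and}\quad|D_{\nu'}f|\le|D_\nu f|\quad\nu'\text{-a.e.}
\end{equation}

\bigskip

We use the language of $L^0$-normed modules from \cite{Gigli14}. The cotangent module $L^0_\nu(T^*\Z)$ is generated by the differentials $\d_\nu f$, which are linear in $f\in\Sob^2(\Z,\nu)$ and satisfy $|\d_\nu f|=|D_\nu f|$. Its dual is the tangent module $L^0_\nu(T\Z)$. The pointwise norm $|T|$ of a continuous $L^0$-linear map, and in particular of an element of a dual module, is the least $h\ge0$ such that $|T\omega|\le h|\omega|$ for all $\omega$. By \cite[Corollary 1.2.16]{Gigli14},
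\begin{equation}\label{eq:HB}
\text{for each $g\in\Sob^2(\X)$ there is $v\in L^0(T\X)$ with $|v|\le1$ and $\d g(v)=|Dg|$.}
\end{equation}
Maps between modules will be defined on generators, in the usual way.

\begin{lemma}[Extension from generators]\label{le:ext}
Let $\M,\mathscr N$ be $L^0(\mm)$-normed modules, $W$ a vector space, and $j:W\to\M$, $S:W\to\mathscr N$ linear maps. Suppose that $j(W)$ generates $\M$, and that $|Sf|\le h|jf|$ for some $0\le h\in L^0(\mm)$ and all $f\in W$. Then $S=T\circ j$ for a unique continuous $L^0(\mm)$-linear $T:\M\to\mathscr N$, and $|T|\le h$.
\end{lemma}
\begin{proof}
For a finite Borel partition $(A_i)$ of $\X$ we must set $T(\sum_i\chi_{A_i}jf_i):=\sum_i\chi_{A_i}Sf_i$. On such sums $|T\omega|\le h|\omega|$, so $T$ is well defined and extends by density. It commutes with multiplication by simple functions, hence by all functions in $L^0(\mm)$.
\end{proof}

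\section{Construction of the differential}\label{se:diff}

Fix $u\in\Sob^2(\X,\Y)$ and put $\mu:=u_*(|Du|^2\mm)$ and $E:=\{|Du|>0\}$. Relations between functions on $\X$ are meant $\mm$-a.e., and $\infty\cdot0=0$. For Borel $H:\Y\to[0,\infty]$ we have
\begin{equation}\label{eq:iso}
\big\|H\circ u\,|Du|\big\|_{L^2(\mm)}=\|H\|_{L^2(\mu)}.
\end{equation}
In particular $u_*(\mm|_E)\ll\mu$. Let $\M$ be the pullback of $L^0_\mu(T^*\Y)$ under $u|_E$, extended by zero outside $E$. This is the $L^0(\mm)$-normed module generated by elements $[f]$ that depend linearly on $f\in\Sob^2(\Y,\mu)$ and satisfy
\[
|[f]|=\chi_E\,|D_\mu f|\circ u.
\]
In the notation of \cite{GPS}, $[f]={\rm ext}([u^*\d_\mu f])$ and $\M^*={\rm Ext}\big((u^*L^0_\mu(T^*\Y))^*\big)$. If $\mu=0$, then $\M=\{0\}$.

For a sequence of real numbers we write
\[
\Lim_na_n:=\begin{cases}\limsup_na_n&\text{if this is finite,}\\0&\text{otherwise,}\end{cases}
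\]
and we apply this operation pointwise to functions.

\begin{lemma}\label{le:lim}
If $(g_n)\subset K_G$, then $\Lim_ng_n\in K_G$.
\end{lemma}
\begin{proof}
Let $\ell:=\limsup_ng_n$ and let $\tau_M:[-\infty,\infty]\to[-M,M]$ be the truncation. By (S3),
\[
\tau_M(\ell)=\lim_{k\to\infty}\lim_{N\to\infty}\max_{k\le n\le N}\tau_M(g_n)\in K_G\qquad\text{for every }M>0.
\]
Composing $\tau_{2M}(\ell)$ with the $1$-Lipschitz function $t\mapsto2\tau_M(t)-t$ gives $2\tau_M(\ell)-\tau_{2M}(\ell)\in K_G$. This function vanishes where $\ell=\pm\infty$ and equals $\ell$ where $|\ell|\le M$. So it tends to $\Lim_ng_n$ as $M\to\infty$, and (S3) applies.
\end{proof}

The next statement is our only passage from Lipschitz to Sobolev functions on $\Y$.

\begin{proposition}\label{prop:chain}
Let $(f_n)\subset\LIP_{bd}(\Y)$ satisfy $\sup_n\lip_a(f_n)\in L^2(\mu)$, and put $\bar f:=\Lim_nf_n$. Then $\bar f\circ u\in\Sob^2(\X)$ and
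\[
|D(\bar f\circ u)|\le\big(\limsup_n\lip_a(f_n)\big)\circ u\,|Du|.
\]
\end{proposition}
\begin{proof}
Let first $\varphi\in\LIP(\Y)$. On an open ball $B$ it agrees with a function on $\Y$ whose Lipschitz constant is $\Lip(\varphi|_B)$, by McShane's extension. So (S2) and \eqref{eq:Du} give $|D(\varphi\circ u)|\le\Lip(\varphi|_B)|Du|$ on $u^{-1}(B)$. Letting $B$ range over the balls with rational radius and centre in a countable dense subset of the essential image of $u$, we get
\begin{equation}\label{eq:lipa}
|D(\varphi\circ u)|\le\lip_a(\varphi)\circ u\,|Du|.
\end{equation}
To make the $f_n$ globally Lipschitz, fix $y_0\in\Y$ and set
\begin{equation}\label{eq:cut}
\varphi_n:=(f_n\wedge\eta_n)\vee(-\eta_n),\qquad\text{where }\eta_n:=\big(n-\tfrac1n\sfd_\Y(\cdot,y_0)\big)^+.
\end{equation}
Each $\varphi_n$ has bounded support, hence lies in $\LIP(\Y)$, and $\Lim_n\varphi_n=\bar f$ because $\eta_n\to\infty$ pointwise. For $n\ge k$ we have
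\[
\lip_a(\varphi_n)\le H_k:=\tfrac1k+\sup_{i\ge k}\lip_a(f_i)\in L^2(\mu).
\]
By \eqref{eq:iso} the function $G_k:=H_k\circ u\,|Du|$ is in $L^2(\mm)$, and by \eqref{eq:lipa} we have $\varphi_n\circ u\in K_{G_k}$ for $n\ge k$. Lemma \ref{le:lim} gives $\bar f\circ u\in K_{G_k}$. Now let $k\to\infty$.
\end{proof}

The $\mu$-equivalence class of $f$ determines $f\circ u$ only on $E$, which motivates the following terminology.

\begin{definition}
A \emph{lift} of $f\in\Sob^2(\Y,\mu)$ is a function $g\in\Sob^2(\X)$ with $g=f\circ u$ on $E$ and $|Dg|=0$ on $\X\setminus E$.
\end{definition}

By \eqref{eq:Du}, $\varphi\circ u$ is a lift of $\varphi$ whenever $\varphi\in\LIP(\Y)$. The functions $g$ in \cite[Definition 3.4]{GPS} are lifts too, so the operator below is the one defined there.

\begin{theorem}[Existence of the differential]\label{thm:A}
Every $f\in\Sob^2(\Y,\mu)$ has a Borel representative $\bar f$ such that $\bar f\circ u$ is a lift of $f$. All lifts $g$ of $f$ have the same differential, and
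\begin{equation}\label{eq:chain}
|Dg|\le|D_\mu f|\circ u\,|Du|.
\end{equation}
There is a unique map $\d u:L^0(T\X)\to\M^*$ such that
\begin{equation}\label{eq:defdu}
\d u(v)([f])=\d g(v)
\end{equation}
for all $v\in L^0(T\X)$, all $f\in\Sob^2(\Y,\mu)$ and all lifts $g$ of $f$. It is $L^0(\mm)$-linear and continuous, and $|\d u|=|Du|$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:chain} to a sequence given by (S1). Then $\bar f=f$ $\mu$-a.e., and $\bar f\circ u$ is a lift satisfying \eqref{eq:chain}. Two lifts have the same differential on $E$ by (S2), and both differentials vanish elsewhere.

A linear combination of lifts is a lift of the corresponding combination, so $f\mapsto\d g$ is linear. By \eqref{eq:chain} we have $|\d g(v)|\le|Du|\,|v|\,|[f]|$. Lemma \ref{le:ext} therefore gives a unique $\d u(v)\in\M^*$ satisfying \eqref{eq:defdu}, and $|\d u(v)|\le|Du|\,|v|$. Uniqueness makes $\d u$ an $L^0(\mm)$-linear map, and the bound gives continuity and $|\d u|\le|Du|$.

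Finally, let $\Lip(\varphi)\le1$, so that $|[\varphi]|\le1$, and take $v$ as in \eqref{eq:HB} for $g=\varphi\circ u$. Then $|D(\varphi\circ u)|=\d u(v)([\varphi])\le|\d u|$. By \eqref{eq:Du}, $|Du|\le|\d u|$.
\end{proof}

\section{Consistency with the other differentials}

\subsection{The case of real valued maps}
Let $\Y=\R$. By (S3) and the choice $\varphi=\id$ in \eqref{eq:Du}, we have $\Sob^2(\X,\R)=\Sob^2(\X)$, and the two meanings of $|Du|$ agree. Write $\ud u\in L^0(T^*\X)$ for the usual differential. An element of $\M^*$ is turned into a function by
\[
\mathcal I:\M^*\to L^0(\mm),\qquad\mathcal I(V):=V([\id]).
\]
This is the identification used in \cite{GPS}. Indeed, there $\mathcal I$ is the pullback of the map $\iota:L^0_\mu(T\R)\to L^0(\mu)$ such that $f'\iota(w)=\d_\mu f(w)$ for $f\in C^1\cap\LIP(\R)$, and $f=\id$ gives $\iota(w)=\d_\mu\id(w)$.

\begin{theorem}\label{thm:B}
For $u\in\Sob^2(\X)$ we have $|\d u|=|\ud u|$, and $\mathcal I(\d u(v))=\ud u(v)$ for all $v\in L^0(T\X)$.
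\end{theorem}
\begin{proof}
Both norms equal $|Du|$. The second identity is \eqref{eq:defdu} with $f=\id$ and $g=u$.
\end{proof}

\begin{remark}{\rm
Although the theorem does not require it, one can see directly that $\mathcal I$ loses no information. By \eqref{eq:chain} with $f=\id$, we have $|\d_\mu\id|=1$ $\mu$-a.e. Consider the functions $f$ with $\d_\mu f=a\,\d_\mu\id$ for some $a\in L^2(\mu)$. They include $C^1\cap\LIP(\R)$, with $a=f'$. They are stable under a.e.\ limits with $a$ bounded in $L^2(\mu)$, because $\d_\mu$ is closed under a.e.\ convergence of functions and weak $L^2$ convergence of differentials \cite[Theorem 2.2.9]{Gigli14}. So they include $\LIP(\R)$ by mollification, and then all of $\Sob^2(\R,\mu)$ by (S1) and \eqref{eq:cut}. Thus $[\id]$ generates $\M$ and $|\mathcal I(V)|=|V|$.
}\fr\end{remark}

\subsection{The case of maps of bounded deformation}
Let $\mm_\Y$ be a Radon measure on $\Y$, finite on bounded sets. Suppose that $u\in\Sob^2(\X,\Y)$ is Lipschitz and that $u_*\mm\le C\mm_\Y$. The module $\hat\M:=u^*L^0_{\mm_\Y}(T^*\Y)$ is generated by the elements $[u^*\d_{\mm_\Y}f]$, $f\in\Sob^2(\Y,\mm_\Y)$, whose norm is $|D_{\mm_\Y}f|\circ u$. The differential $\hat\d u(v)\in\hat\M^*$ of \cite{Gigli14} is characterised by
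\[
\hat\d u(v)\big([u^*\d_{\mm_\Y}f]\big)=\d(f\circ u)(v).
\]

\begin{theorem}\label{thm:C}
There is a unique continuous $L^0(\mm)$-linear map $\Pi:\hat\M\to\M$ with $\Pi[u^*\d_{\mm_\Y}f]=[f]$ for all $f\in\Sob^2(\Y,\mm_\Y)$. It satisfies $|\Pi|\le1$, and for every $v\in L^0(T\X)$
\[
\hat\d u(v)=\d u(v)\circ\Pi,\qquad|\hat\d u(v)|\le|\d u(v)|.
\]
\end{theorem}
\begin{proof}
Since $|Du|\le\Lip(u)$, we have $\mu\le C\Lip(u)^2\mm_\Y$. So \eqref{eq:meas} and Lemma \ref{le:ext} provide $\Pi$, with $|\Pi|\le1$. Given $f\in\Sob^2(\Y,\mm_\Y)$, apply Proposition \ref{prop:chain} to a sequence as in (S1) for the measure $\mm_\Y$. Then $\bar f=f$ $\mm_\Y$-a.e., so $f\circ u=\bar f\circ u$ $\mm$-a.e., and this function is a lift of $f$. By \eqref{eq:defdu}, $\hat\d u(v)$ and $\d u(v)\circ\Pi$ agree on generators, hence on $\hat\M$. The inequality follows from $|\Pi|\le1$.
\end{proof}

The map $\Pi$ is the one called $u^*\pi$ in \cite{GPS}.

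\subsection{The case of Lipschitz maps on $\R^d$}
Let $\X=\R^d$ with the Euclidean distance and the Lebesgue measure $\mathcal L^d$. For $v\in\R^d$ let $\bar v\in L^0(T\R^d)$ be the corresponding constant vector field. Here the abstract calculus is the classical one: $\Sob^2(\R^d)$ consists of the $g\in W^{1,2}_{\rm loc}$ with $\nabla g\in L^2$, and $|Dg|=|\nabla g|$, $\d g(\bar v)=\partial_vg$. Kirchheim's metric differential is
\[
{\rm md}(u,x)(v):=\lim_{t\downarrow0}\frac{\sfd_\Y(u(x+tv),u(x))}{t}.
\]

\begin{theorem}\label{thm:D}
Let $u\in\Sob^2(\R^d,\Y)$ be Lipschitz and let $v\in\R^d$. Then for $\mathcal L^d$-a.e.\ $x$ the limit above exists and
\[
{\rm md}(u,x)(v)=|\d u(\bar v)|(x).
\]
\end{theorem}
\begin{proof}
By homogeneity and a choice of orthonormal coordinates $x=(x_1,x')$, we may take $v=e_1$. Let $s_-(x)$ and $s_+(x)$ be the lower and upper limits of the quotient defining ${\rm md}(u,x)(e_1)$, and put $h:=|\d u(\bar e_1)|\le\Lip(u)$. It suffices to show that $s_+\le h\le s_-$.

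\medskip
\noindent$\boxed{h\le s_-}$ For $\eps\in(0,1)$ let $\X_\eps$ be $\R^d$ with the norm $|(x_1,x'/\eps)|$ and the measure $\mathcal L^d$. We mark the quantities computed on $\X_\eps$ by a subscript $\eps$. A linear change of variables shows that $\Sob^2(\X_\eps)=\Sob^2(\R^d)$ and
\[
|Dg|_\eps=|(\partial_1g,\eps\nabla_{x'}g)|.
\]
If $\Lip(\varphi)\le1$, comparing difference quotients gives $|\partial_1(\varphi\circ u)|\le s_-$. Hence, by \eqref{eq:Du}, $u\in\Sob^2(\X_\eps,\Y)$ with
\[
\eps|Du|\le|Du|_\eps\le|Du|\qquad\text{and}\qquad|Du|_\eps\le s_-+\eps|Du|.
\]
The first pair of inequalities gives $E_\eps=E$ and $\eps^2\mu\le\mu_\eps\le\mu$. By \eqref{eq:meas}, the measures $\mu$ and $\mu_\eps$ have the same Sobolev functions and the same minimal weak upper gradients. The lifts are then also the same. So for $f\in\Sob^2(\Y,\mu)$ with lift $g$, the chain rule \eqref{eq:chain} on $\X_\eps$ yields
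\[
|\d u(\bar e_1)([f])|=|\partial_1g|\le|Dg|_\eps\le|[f]|\,|Du|_\eps\le|[f]|\,(s_-+\eps|Du|).
\]
By Lemma \ref{le:ext}, $h\le s_-+\eps|Du|$. Let $\eps\downarrow0$ along a sequence.

\medskip
\noindent$\boxed{s_+\le h}$ Take $(y_n)$ dense in $u(\R^d)$ and put $g_n:=\sfd_\Y(u(\cdot),y_n)$. These are Lipschitz lifts of $1$-Lipschitz functions, so $|\partial_1g_n|\le h$ by \eqref{eq:defdu}. By Fubini's theorem, on almost every line parallel to $e_1$ all these inequalities hold at almost every point. For $x$ on such a line and $t>0$,
\[
\sfd_\Y(u(x+te_1),u(x))=\sup_n|g_n(x+te_1)-g_n(x)|\le\int_0^th(x+re_1)\,\d r.
\]
Divide by $t$ and apply Lebesgue's differentiation theorem on the line.
\end{proof}

\begin{remark}{\rm
It follows that ${\rm md}(u,x)$ is a seminorm on $\R^d$ for a.e.\ $x$. Indeed, by the theorem and the linearity of $\d u$, outside one null set ${\rm md}(u,x)$ is defined, subadditive and absolutely $\Q$-homogeneous on $\Q^d$. The difference quotients are $\Lip(u)$-Lipschitz in $v$, so the limit exists for all $v\in\R^d$ and is a seminorm.
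}\fr\end{remark}

\section{Remarks on approximation by Lipschitz functions}

The proof of (A)--(D) is complete and uses neither of the following remarks. The first recovers an auxiliary statement of \cite{GPS}. The second shows that Proposition \ref{prop:chain} cannot be replaced by norm density of Lipschitz functions.

\begin{remark}{\rm
Proposition 3.3 of \cite{GPS} also provides an optimal approximating sequence for $f$ whose compositions with $u$ converge $\mm$-a.e. To obtain one, take $(f_n)$ as in (S1) and $\bar f$, $H_k$ as in Proposition \ref{prop:chain}. Let $\sigma$ be the image under $u$ of a probability measure equivalent to $\mm$. The closure in $L^0(\sigma)$ of $\{\psi\in\LIP(\Y):\lip_a(\psi)\le H_k\}$ has the stability properties in (S3), so it contains $\bar f$ by the proof of Lemma \ref{le:lim}. Hence there are $\psi_k\in\LIP(\Y)$ with $\lip_a(\psi_k)\le H_k$ and $\psi_k\to\bar f$ $\sigma$-a.e. Thus $\psi_k\to f$ $\mu$-a.e.\ and $\psi_k\circ u\to\bar f\circ u$ $\mm$-a.e.

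Since $H_k\to|D_\mu f|$ in $L^2(\mu)$, minimality forces every weak cluster point of $(\lip_a(\psi_k))$ to equal $|D_\mu f|$, and the bound by $H_k$ makes the convergence strong. By \eqref{eq:iso}, also $\lip_a(\psi_k)\circ u\,|Du|\to|D_\mu f|\circ u\,|Du|$ in $L^2(\mm)$.
}\fr\end{remark}

\begin{remark}\label{rem:nodensity}{\rm
Consider the compact space
\[
\X:=\prod_{i\ge1}[0,2^{-i}],\qquad\sfd_\X(x,y):=\sum_{i\ge1}\min\{|x_i-y_i|,4^{-i}\},
\]
with the product $\mm$ of the normalised Lebesgue measures. The partial sums of $f(x):=\sum_ix_i$ are Lipschitz, have $\lip_a\le1$ and converge uniformly. So $f$ is continuous and belongs to $\Sob^2(\X)$. We claim that
\begin{equation}\label{eq:far}
\int|D(f-\varphi)|\,\d\mm\ge1\qquad\text{for every }\varphi\in\LIP(\X).
\end{equation}
A full segment in the $i$-th coordinate direction has length $2^{-i}$, but its endpoints are at distance $4^{-i}$. The oscillation of $f-\varphi$ on it is therefore at least $2^{-i}-4^{-i}\Lip(\varphi)$. On almost every such segment this oscillation is at most $\int_0^{2^{-i}}|D(f-\varphi)|\,\d x_i$. Indeed, the analogous bound with $\lip_a$ holds for Lipschitz functions, and it passes to the limit by (S1), Fubini's theorem and the continuity of $f-\varphi$. Integrating in the other coordinates gives $\int|D(f-\varphi)|\,\d\mm\ge1-2^{-i}\Lip(\varphi)$, and \eqref{eq:far} follows as $i\to\infty$.

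Now let $u:\X\to\X$ be the identity. Proposition \ref{prop:chain} gives $|Df|\le|Du|\le1$, so \eqref{eq:far} with $\varphi=0$ forces $|Du|=1$ and $\mu=\mm$. Hence $\d_\mu f$ is not an $L^2$-limit of differentials of Lipschitz functions. We have not found this example in the literature; the lack of examples in which locally Lipschitz functions fail to be dense in norm is noted in \cite[Remark 8.3]{BB17}.
}\fr\end{remark}

\end{document}
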